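\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
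\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}

\title{Automorphisms of the Shimura curves $X_0^D(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism group of every Shimura curve $X_0^D(N)$ with $D>1$ and genus at least two, by showing that none of them has an exceptional automorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

An automorphism of a quotient $\Gamma\backslash\calH$ of the upper half-plane is \emph{modular} if it comes from the normalizer of $\Gamma$ in $\PSL_2(\R)$, and \emph{exceptional} otherwise. To classify the curves in an arithmetic family that are bielliptic, or to list their twists, one has to know which exceptional automorphisms occur. For the modular curves $X_0(N)$ of genus at least two the answer is complete. By work of Ogg \cite{Ogg77}, Kenku--Momose \cite{KM}, Elkies \cite{Elkies}, and Harrison \cite{Harrison}, they occur exactly for $N=37,63,108$.

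The same question for the compact Shimura curves $X_0^D(N)$ was taken up by Rotger \cite{Rotger} and Kontogeorgis--Rotger \cite{KR}. Here there are no cusps on which to test an automorphism. For squarefree $N$, Kontogeorgis and Rotger proved that the Atkin--Lehner involutions form a subgroup of index at most two in the automorphism group. They gave several sufficient conditions for the index to be one, and conjectured that it is one for all but finitely many pairs $(D,N)$. More recently, Mercuri--Padurariu--Saia--Stirpe \cite[Corollary 5.5]{MPSS} examined by computer the $10609$ curves of squarefree level with $DN\leq 10000$ whose full Atkin--Lehner quotient has genus greater than two. They showed that the index is one for all but at most twelve of them.

In this paper we answer the question for every discriminant and every level, squarefree or not. The list of exceptions turns out to be empty.

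\subsection*{Results}

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D>1$, and let $\calO\subset B$ be an Eichler order of level $N$, with $N$ coprime to $D$. Let $\Gamma=\calO^1/\{\pm1\}$, where $\calO^1$ is the group of units of reduced norm one. The Shimura curve $X_0^D(N)$ is the canonical model over $\Q$ of $\Gamma\backslash\calH$. It carries the Atkin--Lehner group
\[ W(D,N)=\{w_m : m\parallel DN\}\simeq(\Z/2\Z)^{\omega(DN)}, \]
where $\omega$ counts distinct prime factors. We write $\varphi$ for Euler's function and $\psi(N)=N\prod_{p\mid N}(1+1/p)$. Automorphisms are always taken over $\C$.

\begin{thm}\label{thm:main}
If $X_0^D(N)$ has genus at least two, then all of its automorphisms are modular.

More precisely, let $h$ be the largest divisor of $24$ such that $h^2\mid N$. Then the quotient of $X_0^D(N)$ by its automorphism group is $X_0^D(N/h^2)/W(D,N/h^2)$, and
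\[ \#\Aut X_0^D(N)=2^{\omega(DN/h^2)}\,\frac{\psi(N)}{\psi(N/h^2)}. \]
\end{thm}

Taking $h=1$, we obtain the statement conjectured by Kontogeorgis and Rotger for these curves, with no exceptions and under a weaker hypothesis on the level.

\begin{cor}\label{cor:AL}
If $X_0^D(N)$ has genus at least two and $N$ is divisible by neither $4$ nor $9$, then $\Aut X_0^D(N)=W(D,N)$.
\end{cor}

The theorem also decides the two cases left open by Padurariu--Saia \cite{PS} in their classification of bielliptic involutions. The curve $X_0^6(25)$ has exactly one such involution, and $X_0^{10}(9)$ has exactly three.

\subsection*{Discussion}

The proof rests on two criteria. The first starts from a commutation relation between automorphisms and Hecke operators on the Jacobian, which for $X_0(N)$ is due to Kenku--Momose \cite{KM}. Dose--Lido--Mercuri \cite{DLM} use a lower bound on the gonality of a modular curve to lift this relation from the Jacobian to divisors. They then deduce that automorphisms preserve the cusps and elliptic points, and hence are modular; see also \cite{DLM2}. We follow their plan, but replace the gonality by the self-intersection number of the Hecke correspondence. This number is given exactly by the trace formula, and it can be negative already in genus three.

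That criterion is weakest when $DN$ is even, since the operator $T_2$ is then unavailable. The second criterion disposes of all even $DN$ with $N$ squarefree at once. As in \cite{Rotger,KR}, we let automorphisms act on the fixed points of an Atkin--Lehner involution. We then use the fact that this action commutes with the Galois action, so that it is controlled by genus theory.

One curve, $X_0^6(25)$, escapes both criteria. We treat it through the dual graph of its reduction at $3$, a tool also used in \cite{Rotger,KR}. All calculations in the proof can be checked by hand.

\subsection*{Organization}

Section \ref{sec:overview} illustrates the two criteria on examples. In section \ref{sec:modular} we fix notation and compute the group of modular automorphisms. The criteria are proved in sections \ref{sec:hecke} and \ref{sec:genus}. We apply them to squarefree level in section \ref{sec:sqfree} and to the remaining levels in section \ref{sec:nonsqfree}, which completes the proof of Theorem \ref{thm:main}. Section \ref{sec:examples} contains the application to bielliptic involutions.

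\section{Overview in level one}\label{sec:overview}

This section shows the method on two curves with $N=1$. Nothing later depends on it.

\begin{exm}
Let $X=X_0^{77}(1)$, of genus $5$. The eigenvalues of $T_2$ on its differentials are $0,0,1,\pm\sqrt5$, and their squares add up to $11$. So the Hecke correspondence $C\subset X\times X$ has self-intersection $2\cdot3^2-2\cdot 11=-4$. An automorphism $u$ commutes with $T_2$ on the Jacobian, so $(u\times u)(C)$ has the same cohomology class as $C$. An irreducible curve of negative self-intersection is the only irreducible curve in its class, hence $u\times u$ preserves $C$. It follows that $u$ preserves the branch points of the map from the normalization of $C$ to $X$. These are the elliptic points, so $u$ lifts to $\calH$.
\end{exm}

\begin{exm}
Let $X=X_0^{82}(1)$, of genus $3$. The involution $w_{82}$ has four fixed points, and the elementary abelian $2$-group $\Aut X/\langle w_{82}\rangle$ permutes them freely. Counting gives only $\#\Aut X\leq 8$. But the class group of $\Q(\sqrt{-82})$, which is cyclic of order four, acts simply transitively on these points through Galois. An automorphism commutes with this action, so it acts as an ideal class of order at most two. Hence $\#\Aut X\leq4$.
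\end{exm}

\section{Modular automorphisms}\label{sec:modular}

In this section we recall the embedding numbers that appear throughout, and compute the normalizer of $\Gamma$. From now on $X=X_0^D(N)$ has genus $g\geq2$.

Let $R$ be an order in an imaginary quadratic field $K$. Put $\{R/p\}=1$ if $p$ divides the conductor of $R$, and otherwise put $\{R/p\}=1,0,-1$ according as $p$ splits, ramifies, or is inert in $K$. Let $\nu_p(R)$ be the number of $\calO_p^\times$-conjugacy classes of optimal embeddings $R_p\hookrightarrow\calO_p$. By \cite[Theorem 2]{Ogg83},
\begin{equation}\label{eqn:nu}
\nu_p(R)=\begin{cases}
1-\{R/p\}, & \text{if $p\mid D$;}\\
1+\{R/p\}, & \text{if $p\parallel N$.}
\end{cases}
\end{equation}
If $p^2\mid N$ and $p$ does not divide the conductor, then $\nu_p(R)=2$ if $p$ splits in $K$ and $\nu_p(R)=0$ otherwise. We need one further value from the same theorem: for $R$ of discriminant $-75$,
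\begin{equation}\label{eqn:75}
\nu_5(R)=5 \ \text{ if $25\parallel N$},\qquad \nu_5(R)=0 \ \text{ if $125\mid N$}.
\end{equation}
Let $\nu(R)=\prod_{p\mid DN}\nu_p(R)$, and write $e_k=\nu(R)$ when $R$ has discriminant $-k$. Then $X$ has $e_4$ elliptic points of order $2$ and $e_3$ of order $3$, and
\[ g=1+\frac{\varphi(D)\psi(N)}{12}-\frac{e_4}{4}-\frac{e_3}{3}. \]

\begin{lem}\label{lem:lift}
An automorphism of $X$ that preserves the set of elliptic points of order $2$ and the set of elliptic points of order $3$ is modular. In particular, all automorphisms are modular if $e_3=e_4=0$.
\end{lem}

\begin{proof}
Such a map is an automorphism of the orbifold $\Gamma\backslash\calH$. It therefore lifts to an automorphism of the universal cover $\calH$ that normalizes $\Gamma$.
\end{proof}

The description of the normalizer is the same as that of Conway--Norton \cite[\S3]{CN} for $\Gamma_0(N)$; we include a proof. Let $h$ be as in Theorem \ref{thm:main}. For $p\nmid D$, put $k=\ord_pN$ and $s=\ord_ph$. Define an Eichler order $\calO'\supseteq\calO$ of level $N/h^2$ by
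\[ \calO_p=\begin{pmatrix}\Z_p&\Z_p\\p^k\Z_p&\Z_p\end{pmatrix},\qquad
\calO'_p=\begin{pmatrix}\Z_p&p^{-s}\Z_p\\p^{k-s}\Z_p&\Z_p\end{pmatrix}. \]

\begin{prop}\label{prop:normalizer}
The normalizer of $\Gamma$ in $\PSL_2(\R)$ is the image of the group of elements of $B^\times$ that have positive norm and normalize $\calO'$. Hence the modular automorphisms form a group of order $2^{\omega(DN/h^2)}\psi(N)/\psi(N/h^2)$, and the quotient of $X$ by this group is $X_0^D(N/h^2)/W(D,N/h^2)$.
\end{prop}

\begin{proof}
The group $\calO^1$ spans $B$. So by Skolem--Noether, an element of the normalizer comes from some $\alpha\in B^\times$ of positive norm. By strong approximation, $\alpha$ normalizes $\calO^1$ if and only if it normalizes $\calO_p^1$ for all $p$. It suffices to show that $\calO_p^1$ and $\calO'_p$ have the same normalizer in $B_p^\times$. For $p\mid D$ both normalizers are $B_p^\times$, so let $p\nmid D$.

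The diagonal entries $a,d$ of an element of $\calO_p^1$ satisfy $ad\equiv1\pmod{p^k}$. As $p^s\mid24$, it follows that $a\equiv d\pmod{p^s}$. Thus $\calO_p^1=(\Z_p+p^s\calO'_p)^1$, and the normalizer of $\calO_p'$ normalizes $\calO_p^1$.

For the converse we use the Bruhat--Tits tree. Number the vertices of the diagonal apartment so that $\calO_p$ corresponds to the segment $[0,k]$, and $\calO'_p$ to $I=[s,k-s]$. By the previous paragraph, $\calO_p^1$ fixes every vertex within distance $s$ of $I$. Now take a fixed vertex at distance $y$ from the apartment, with nearest point $x$. Being fixed by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, by $\left(\begin{smallmatrix}1&0\\p^k&1\end{smallmatrix}\right)$, and by all $\diag(a,a^{-1})$ with $a\in\Z_p^\times$ gives, respectively,
\[ y\leq x,\qquad y\leq k-x,\qquad y\leq\ord_p24. \]
So the vertex lies within distance $s$ of $I$. The fixed set of $\calO_p^1$ is therefore the $s$-neighborhood of $I$. It determines $I$, and hence $\calO'_p$.
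\end{proof}

\section{Hecke correspondences}\label{sec:hecke}

In this section we prove the first criterion and turn it into a numerical test. Let $J$ be the Jacobian of $X$, and let $\ell\nmid DN$ be prime. By Jacquet--Langlands, $H^0(X,\Omega^1)$ is isomorphic as a Hecke module to the $D$-new subspace of $S_2(\Gamma_0(DN))$. Put
\[ t_\ell=t_\ell(D,N)=\tr\bigl(T_\ell^2\mid H^0(X_0^D(N),\Omega^1)\bigr). \]
This makes sense in any genus. It is a sum of squares of real numbers, so
\begin{equation}\label{eqn:mono}
t_\ell(D,N)\geq t_\ell(D,M)\geq0\qquad\text{for all $M\mid N$.}
\end{equation}

\begin{lem}\label{lem:commute}
Let $\sigma\in\Gal(\Qbar/\Q)$ be a Frobenius element at $\ell$. For every $u\in\Aut X$ we have $T_\ell\, u_*=u^\sigma_*\,T_\ell$ on $J$.
\end{lem}

\begin{proof}
Fix a prime $\lambda\neq\ell$. By Eichler--Shimura theory, $V_\lambda(J)\otimes\Qbar_\lambda=\bigoplus_iV_i$, where $V_i$ is the Galois representation of a $D$-new eigenform $f_i$. On $V_i$ the operator $T_\ell$ is the scalar $a_\ell(f_i)=\tr(\sigma\mid V_i)$. The form $f_i$ is special at the primes dividing $D$, so it does not have complex multiplication. Hence $V_i$ remains irreducible on every open subgroup of $\Gal(\Qbar/\Q)$ \cite[\S4]{Ribet77}.

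Let $L$ be a finite Galois extension of $\Q$ over which $u$ is defined. Then $u_*$ is a sum of maps $\phi\in\Hom_{\Gal(\Qbar/L)}(V_i,V_j)$. If this space is nonzero, then it is a line on which $\Gal(\Qbar/\Q)$ acts by a character $\chi$, and $V_j\simeq V_i\otimes\chi$. The representations $V_i$ and $V_j$ are unramified at $\ell$, so $\chi$ is too, and $a_\ell(f_j)=\chi(\sigma)a_\ell(f_i)$. Therefore
\[ T_\ell\,\phi=a_\ell(f_j)\phi=\chi(\sigma)a_\ell(f_i)\phi=(\sigma\phi\sigma^{-1})T_\ell. \]
Summing over the components of $u_*$ gives the result.
\end{proof}

\begin{thm}\label{thm:hecke}
If $t_\ell>(\ell+1)^2$ for some prime $\ell\nmid DN$, then every automorphism of $X$ is modular.
\end{thm}

\begin{proof}
Let $Y=X_0^D(N\ell)$, with its two degeneracy maps $\pi_1,\pi_2\colon Y\to X$ of degree $\ell+1$. Let $C\subset X\times X$ be the image of $(\pi_1,\pi_2)$. A point of $X$ without complex multiplication has $\ell+1$ distinct Hecke translates, so $Y$ is the normalization of the irreducible curve $C$. The correspondence $C$ is symmetric and induces $T_\ell$. By the K\"unneth formula,
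\[ C\cdot C=2(\ell+1)^2-\tr\bigl(T_\ell^2\mid H^1(X,\Q)\bigr)=2\bigl((\ell+1)^2-t_\ell\bigr)<0. \]

Let $u\in\Aut X$, and put $C'=(u\times u^\sigma)(C)$. This curve has the same two degrees as $C$. By Lemma \ref{lem:commute} it induces $u^\sigma_*T_\ell u_*^{-1}=T_\ell$ on $J$. So $C$ and $C'$ have the same class in $H^2(X\times X,\Q)$, and $C\cdot C'<0$. Both curves are irreducible, hence $C'=C$. Passing to the normalization, we obtain an automorphism $\widetilde u$ of $Y$ with $\pi_1\widetilde u=u\pi_1$.

For $x\in X$, let $r(x)$ be the largest ramification index of $\pi_1$ above $x$. We have just shown that $r(u(x))=r(x)$. By Lemma \ref{lem:lift}, it remains to check that $r(x)$ is the order of the stabilizer $\Gamma_z$ of a point $z\in\calH$ above $x$. The ramification indices above $x$ are the lengths of the orbits of $\Gamma_z$ on $\PP^1(\F_\ell)$. If $\Gamma_z$ is nontrivial, then it has prime order and is generated by the image of some $\gamma\in\calO^1$ with $\Z[\gamma]\simeq\Z[i]$ or $\Z[\zeta_3]$. These orders are maximal, so $\gamma$ is not scalar modulo $\ell$. Hence $\Gamma_z$ has an orbit of length $\#\Gamma_z$.
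\end{proof}

We compute $t_\ell$ with the Eichler--Selberg trace formula \cite[\S6.8]{Miyake}. For a negative discriminant $-m$, let
\[ H(m)=\sum_R\frac{\#\Pic R}{[R^\times:\{\pm1\}]}\,\nu(R), \]
where $R$ runs over the quadratic orders containing the one of discriminant $-m$. For a square $n$ coprime to $DN$, the formula reads
\[ \tr\bigl(T_n\mid H^0(X_0^D(N),\Omega^1)\bigr)=\sum_{d\mid n}d+\frac{\varphi(D)\psi(N)}{12}-\frac12\sum_{a^2<4n}H(4n-a^2). \]
Since $T_\ell^2=T_{\ell^2}+\ell T_1$, we obtain
\begin{equation}\label{eqn:trace}
t_\ell(D,N)-(\ell+1)^2=(\ell+1)\frac{\varphi(D)\psi(N)}{12}-E_\ell(D,N),
\end{equation}
where
\[ E_\ell(D,N)=\frac12\sum_{|a|<2\ell}H(4\ell^2-a^2)+\frac\ell2H(4)+\ell H(3). \]

\begin{defn}
A divisor $M\mid N$ is \emph{$\ell$-admissible} if, at level $M$, we have $\nu_p(R)\leq2$ for every $p\mid M$ and every order $R$ that makes a nonzero contribution to $E_\ell(D,1)$. We put $\beta(M)=\psi(M)/2^{\omega(M)}$.
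\end{defn}

\begin{lem}\label{lem:test}
Let $\ell\nmid DN$ be prime and let $M\mid N$.
\begin{enumerate}
\item[(a)] If every prime $p$ with $p^2\mid M$ satisfies $p^2>4\ell$, then $M$ is $\ell$-admissible.
\item[(b)] If $M$ is $\ell$-admissible and
\begin{equation}\label{eqn:test}
\varphi(D)\bigl(\beta(M)-1\bigr)>12(\ell+1),
\end{equation}
then every automorphism of $X$ is modular.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $p^2\mid M$. Then $p\neq 2,\ell$, so $p$ does not divide both $2\ell-a$ and $2\ell+a$. Each of these factors is less than $4\ell<p^2$, so $p^2\nmid4\ell^2-a^2$. Thus $p$ divides the conductor of no order that occurs, and the formulas of section \ref{sec:modular} give $\nu_p(R)\leq2$. For $p\parallel M$ this bound is \eqref{eqn:nu}.

For (b), apply \eqref{eqn:trace} at level one. As $t_\ell(D,1)\geq0$, we get
\begin{equation}\label{eqn:levelone}
E_\ell(D,1)\leq(\ell+1)\frac{\varphi(D)}{12}+(\ell+1)^2.
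\end{equation}
Admissibility gives $E_\ell(D,M)\leq2^{\omega(M)}E_\ell(D,1)$. Hence
\[ t_\ell(D,M)-(\ell+1)^2\geq\frac{(\ell+1)2^{\omega(M)}}{12}\Bigl(\varphi(D)\bigl(\beta(M)-1\bigr)-12(\ell+1)\Bigr)>0, \]
and we conclude by \eqref{eqn:mono} and Theorem \ref{thm:hecke}.
\end{proof}

\section{Fixed points and genus theory}\label{sec:genus}

In this section $N$ is squarefree, and we prove the second criterion. We use three known facts.
\begin{enumerate}
\item[(i)] All automorphisms of $X$ are defined over $\Q$, and $\Aut X$ is an elementary abelian $2$-group \cite[Proposition 1.5]{KR}.
\item[(ii)] For $m\mid DN$ with $m>3$, the fixed points of $w_m$ have complex multiplication by $R=\Z[\sqrt{-m}]$ or, if $m\equiv3\pmod4$, by $R=\Z[(1+\sqrt{-m})/2]$. The number belonging to each such $R$ is $\#\Pic R\cdot\prod_{p\mid DN/m}\nu_p(R)$ \cite[p.~283]{Ogg83}.
\item[(iii)] If $P\in X$ has complex multiplication by $R\subset K$, then $K(P)$ is the ring class field of $R$, so $\Gal(K(P)/K)\simeq\Pic R$. This is due to Shimura \cite{Shimura}; see also \cite[\S5]{GR}.
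\end{enumerate}

\begin{lem}\label{lem:free}
For $1\neq w\in W(D,N)$, the group $\Aut X/\langle w\rangle$ acts freely on the fixed points of $w$, and this action commutes with $\Gal(\Qbar/\Q)$.
\end{lem}

\begin{proof}
By (i), the action exists and commutes with Galois. The stabilizer of a point in $\Aut X$ is cyclic, so by (i) it has order at most two.
\end{proof}

\begin{thm}\label{thm:even}
If $N$ is squarefree and $DN$ is even, then $\Aut X=W(D,N)$.
\end{thm}

\begin{proof}
Since $DN\equiv2\pmod4$, the order $R=\Z[\sqrt{-DN}]$ is maximal in $K=\Q(\sqrt{-DN})$, and exactly $\omega(DN)$ primes ramify in $K$. Let $Z$ be the fixed set of $w_{DN}$. By (ii) it has $\#\Pic R$ elements, so by (iii) the Galois action of $\Pic R$ on $Z$ is simply transitive.

A simply transitive abelian group of permutations is its own centralizer. Lemma \ref{lem:free} therefore embeds $\Aut X/\langle w_{DN}\rangle$ in $\Pic R$, and by (i) the image lies in $(\Pic R)[2]$. By genus theory this last group has order $2^{\omega(DN)-1}$. Hence $\#\Aut X\leq2^{\omega(DN)}=\#W(D,N)$.
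\end{proof}

\section{Squarefree level}\label{sec:sqfree}

We now finish the squarefree case. Theorem \ref{thm:even} leaves only odd $DN$, where $T_2$ is available.

\begin{prop}\label{prop:sqfree}
If $N$ is squarefree, then every automorphism of $X$ is modular.
\end{prop}

\begin{proof}
By Theorem \ref{thm:even} and Lemma \ref{lem:lift}, we may suppose that $DN$ is odd and that $X$ has an elliptic point. Then $e_{16}=e_4$ and $e_{12}=e_3$, so
\[ H(3)=\tfrac13e_3,\quad H(4)=\tfrac12e_4,\quad H(7)=e_7,\quad H(12)=\tfrac43e_3,\quad H(15)=2e_{15},\quad H(16)=\tfrac32e_4. \]
Thus \eqref{eqn:trace} becomes
\begin{equation}\label{eqn:t2}
t_2-9=\tfrac14\varphi(D)\psi(N)-\tfrac54e_4-2e_3-2e_{15}-e_7.
\end{equation}
By Theorem \ref{thm:hecke} we are done whenever $t_2>9$.

First suppose that $N>1$. We have $\varphi(D)\geq8$, so \eqref{eqn:test} holds with $\ell=2$ and $M=N$ unless $N\in\{3,5,7\}$. For these three levels it fails only when $\varphi(D)\leq36,18,12$, respectively. This leaves $(D,N)=(35,3),(21,5),(15,7)$. The first curve has no elliptic points. For the other two, $(e_4,e_3,e_{15},e_7)$ equals $(8,0,2,0)$ and $(0,4,0,4)$, and $t_2=13$ in both cases.

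Now suppose that $N=1$. Each $e_k$ is at most $2^{\omega(D)}$, so $t_2>9$ if $\varphi(D)>25\cdot2^{\omega(D)}$. This holds if $\omega(D)\geq4$, because then $\varphi(D)/2^{\omega(D)}\geq1\cdot2\cdot3\cdot5$. So we may suppose that $\omega(D)=2$ and $\varphi(D)\leq100$. If $3\mid D$, then $e_3,e_{15}\leq2$, and we may even suppose that $\varphi(D)\leq68$. Among the remaining discriminants, $15,21,33$ give curves of genus one, and $35,39,65,91,95,119$ give curves without elliptic points. The others are as follows.
\[
\begin{array}{c|ccccccccc}
D&51&55&57&69&77&85&87&93&115\\\hline
e_4&0&0&4&4&4&0&0&4&0\\
e_3&2&4&0&2&0&4&2&0&4\\
e_{15}&0&2&0&0&4&0&2&0&0\\
e_7&4&0&4&0&0&4&0&4&0\\\hline
t_2&9&7&9&11&11&13&15&15&23
\end{array}
\]
It remains to prove that $\#\Aut X\leq4$ for $D=51,55,57$.

For $D=51$ put $m=51$, and for $D=57$ put $m=19$. By fact (ii) of section \ref{sec:genus}, the involution $w_m$ has two fixed points of discriminant $-m$ and six of discriminant $-4m$. The class numbers of these two orders differ by a factor of three. So by (iii), the two kinds of point have different degrees over $\Q(\sqrt{-m})$. By Lemma \ref{lem:free}, the group $\Aut X/\langle w_m\rangle$ acts freely on the two points of the first kind. Hence $\#\Aut X\leq4$.

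For $D=55$ we have $g=3$. Suppose that $\#\Aut X\geq8$. This elementary abelian $2$-group acts faithfully on the three-dimensional $\Q$-vector space $H^0(X,\Omega^1_{X/\Q})$. It therefore splits the space into three lines with distinct characters. By Lemma \ref{lem:commute} each line is stable under $T_2$, so the eigenvalues of $T_2$ are integers. But $t_2=7$ is not a sum of three squares.
\end{proof}

\section{Nonsquarefree level}\label{sec:nonsqfree}

When $N$ is not squarefree, the mere existence of an elliptic point restricts $(D,N)$ enough for Theorem \ref{thm:hecke} to apply, with one exception.

\begin{prop}\label{prop:nonsqfree}
If $N$ is not squarefree and $(D,N)\neq(6,25)$, then every automorphism of $X$ is modular.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lift} we may suppose that $e_4>0$ or $e_3>0$. Let $K=\Q(i)$ or $K=\Q(\sqrt{-3})$ accordingly. By the formulas for $\nu_p$, no prime factor of $D$ splits in $K$, no prime factor of $N$ is inert in $K$, and every prime whose square divides $N$ splits in $K$.

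Let $p$ be the largest prime with $p^2\mid N$. Then either $p=5$ and $K=\Q(i)$, or $p=7$ and $K=\Q(\sqrt{-3})$, or $p\geq13$. Let $\ell$ be the least prime not dividing $DN$. Put $M_0=p\rad(N)$, where $\rad(N)$ is the product of the primes dividing $N$. Then $M_0\mid N$ and $\beta(M_0)\geq p(p+1)/2$. In Cases 1--3 we have $p^2>4\ell$, so $M_0$ is $\ell$-admissible. Except where stated otherwise, we conclude by checking \eqref{eqn:test}.

\emph{Case 1: $\ell\leq3$.} Here $D\neq6$, so $\varphi(D)\geq4$ and $\varphi(D)(\beta(M_0)-1)\geq4\cdot14>48$.

\emph{Case 2: $\ell=5$.} Here $p\geq7$ and $\beta(M_0)\geq28$, and the bound to exceed is $72$. If $D\neq6$, then $4\cdot27>72$ suffices. If $D=6$, we need $\beta(M)>37$. We take $M=M_0$ if $N$ is not a power of $7$, and $M=343$ if $343\mid N$.

This leaves $(D,N)=(6,49)$, where we compute directly. The only nonzero terms in $E_5(6,49)$ come from
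\[ H(96)=4,\qquad H(75)=\tfrac{28}3,\qquad H(19)=8,\qquad H(3)=\tfrac43. \]
So $E_5(6,49)=4+\frac{28}3+8+\frac{20}3=28$. Then \eqref{eqn:trace} gives $t_5-36=56-28>0$, and Theorem \ref{thm:hecke} applies.

\emph{Case 3: $\ell\in\{7,11\}$ and $p\geq7$.} It suffices to exceed $144$ with $M=M_0$. If $p\geq13$, the left side of \eqref{eqn:test} is at least $2\cdot90$. If $p=7$, the inert primes $2$ and $5$ divide $D$. The left side is then at least $8\cdot27$ if $3\mid D$, and at least $4\cdot55$ if $3\mid N$.

\emph{Case 4: $\ell\in\{7,11\}$ and $p=5$.} Here $K=\Q(i)$, so $3\mid D$, and $5$ is the only prime whose square divides $N$. If $25$ divides $(2\ell-a)(2\ell+a)$ with $|a|<2\ell$, then one of the factors equals $25$. So exactly one order with conductor divisible by $5$ occurs in $E_\ell$, and its discriminant is $-25(4\ell-25)$.

If $\ell=11$, this order lies in $\Q(\sqrt{-19})$. The prime $7$ divides $D$ and splits in that field, so the order contributes nothing. Hence $M=N$ is admissible, and $\varphi(D)(\beta(N)-1)\geq12\cdot14>144$.

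If $\ell=7$, the discriminant is $-75$. When $125\mid N$, the level $M=N$ is admissible by \eqref{eqn:75}, and $\varphi(D)(\beta(N)-1)\geq2\cdot74>96$.

Now let $\ell=7$ and $25\parallel N$. The order of discriminant $-75$ has class number $2$ and $\nu_3=1$, so it contributes at most $2^{\omega(D)}\leq2\varphi(D)$ to $E_7(D,1)$. At level $N$ it has $\nu_5=5$ in place of the bound $2$. Therefore
\[ E_7(D,N)\leq2^{\omega(N)}\bigl(E_7(D,1)+3\varphi(D)\bigr). \]
By \eqref{eqn:trace} and \eqref{eqn:levelone}, we get $t_7>64$ as soon as
\[ \varphi(D)\bigl(\beta(N)-\tfrac{11}2\bigr)>96. \]
If $D\neq6$, then $D$ is divisible by $3$ and by a prime $q\geq11$. So $\varphi(D)\geq20$, and $\beta(N)\geq15$ suffices. If $D=6$, then $N\neq25$ has a prime factor $q\geq13$. So $\beta(N)\geq105$, which again suffices.

\emph{Case 5: $\ell\geq13$.} Take $M=\rad(N)$. Consider first the contribution of the primes up to $11$, all of which divide $DN$. If $K=\Q(i)$, then $3\cdot7\cdot11\mid D$ and $5\mid N$, which gives $\varphi(D)(\beta(M)-1)\geq120\cdot2$. If $K=\Q(\sqrt{-3})$, then $2\cdot5\cdot11\mid D$ and $7\mid N$, which gives the lower bound $80\cdot3$ or $40\cdot7$ according as $3\mid D$ or $3\mid N$. In each case the bound is at least $240$.

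Let $j$ be the number of primes $q$ with $13\leq q<\ell$. Each of them divides $DN$ and multiplies our lower bound by at least $7$. By Bertrand's postulate $\ell+1\leq14\cdot2^j$. Hence
\[ \varphi(D)(\beta(M)-1)\geq240\cdot7^j>168\cdot2^j\geq12(\ell+1).\qedhere \]
\end{proof}

\begin{prop}\label{prop:625}
We have $\Aut X_0^6(25)=W(6,25)$.
\end{prop}

\begin{proof}
The curve $X=X_0^6(25)$ has genus $5$. We use the \v{C}erednik--Drinfeld description of its reduction at $3$ \cite{Kurihara}, \cite[\S4]{Ribet90}. Over the maximal unramified extension of $\Z_3$, it gives a semistable model all of whose components are rational. The dual graph is bipartite and is described by Eichler orders in the definite quaternion algebra of discriminant $2$. The vertices are two copies of the class set of level $25$, and the edges are the classes of level $75$. Define the weight of a class as half the number of units of its left order. The thickness of a node is the weight of its edge.

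By Eichler's mass and class number formulas, at level $25$ the mass is $5/2$ and there are three classes $v_0,v_1,v_2$, of weights $2,1,1$. At level $75$ there are ten classes, all of weight $1$. Write $v_i'$ for the second copy of $v_i$, and $n_{ij}$ for the number of edges joining $v_i$ to $v_j'$. Then
\[ (n_{ij})=\begin{pmatrix}x&y&z\\y&a&b\\z&b&c\end{pmatrix} \]
is symmetric, and $T=\diag(2,1,1)(n_{ij})$ is the Brandt matrix at $3$, with row sums $4$. The two newforms of level $50$ have $a_3=1$ and $a_3=-1$ \cite{Cremona}, so $T$ has eigenvalues $4,1,-1$. Thus
\[ x+y+z=2,\qquad y+a+b=z+b+c=4,\qquad 2x+a+c=4,\qquad \tr T^2=18. \]
The linear equations give $2b=2+3x$, so $x\in\{0,2\}$. The graph is connected, so $x=0$ and $b=1$. If $\{y,z\}=\{0,2\}$, then $\tr T^2=28$. Hence $y=z=1$ and $a=c=2$.

The stable model is obtained by contracting the components $v_0$ and $v_0'$, each of which carries two nodes. Its dual graph $G$ has four vertices, joined as follows:
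\begin{itemize}
\item $v_1v_1'$ and $v_2v_2'$, each by two edges of thickness $1$;
\item $v_1v_2'$ and $v_2v_1'$, each by one edge of thickness $1$; and
\item $v_1v_2$ and $v_1'v_2'$, each by one edge of thickness $2$.
\end{itemize}
An automorphism of $G$ that respects thickness preserves each of these three pairings of the vertices. There are therefore $4\cdot2^2=16$ such automorphisms.

The group $\Aut X$ acts faithfully on the special fiber of the stable model \cite[Theorem 1.11]{DM}. Each component of that fiber is a projective line with four nodes, so $\Aut X$ acts faithfully on $G$. Since $\#W(6,25)=8$, either the proposition holds or $\Aut X$ realizes all $16$ automorphisms of $G$.

In the second case, some involution $\tau$ of $X$ exchanges the two edges $v_1v_1'$ and fixes the rest of $G$. Its fixed space in $H_1(G,\Q)$ has dimension $4$. The Jacobian of $X$ has toric reduction with character group $H_1(G,\Z)$, so $X/\langle\tau\rangle$ has genus $4$. By Riemann--Hurwitz, a curve of genus $5$ has no such quotient.
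\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:sqfree}, \ref{prop:nonsqfree}, and \ref{prop:625}, every automorphism of $X$ is modular. Proposition \ref{prop:normalizer} then gives the quotient and the order of the group.
\end{proof}

\section{Examples}\label{sec:examples}

Padurariu and Saia \cite{PS} showed that for $N>1$ every bielliptic involution of $X_0^D(N)$ is an Atkin--Lehner involution, except possibly when $(D,N)=(6,25)$ or $(10,9)$. Both curves have genus $5$, so an involution is bielliptic exactly when it has eight fixed points. They also showed that each of the two has exactly one bielliptic involution of Atkin--Lehner type.

\begin{exm}
By Proposition \ref{prop:625}, the curve $X_0^6(25)$ has no other bielliptic involution.
\end{exm}

\begin{exm}
For $X=X_0^{10}(9)$ we have $h=3$. So $\#\Aut X=48$, and $X/\Aut X=X_0^{10}(1)/W(10,1)$. This orbifold has signature $(0;2,2,2,3)$, and its three points of order $2$ come from the fixed points of $w_2$, $w_5$, and $w_{10}$. Each of the three has $24$ preimages in $X$, shared equally among the members of one conjugacy class of involutions. These three classes are distinct.

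Reduction modulo $3$ embeds $\Aut X$ in $\PGL_2(\F_3)\times W(10,1)$, with image containing $\PSL_2(\F_3)$. Now $\PGL_2(\F_3)\simeq S_4$, and $2$ and $5$ are nonsquares modulo $3$ while $10$ is a square. So the classes over $w_2$ and $w_5$ project to the transpositions and have six members, and the class over $w_{10}$ projects to the double transpositions and has three. Their members have $4$, $4$, and $8$ fixed points, respectively. Thus $X_0^{10}(9)$ has exactly three bielliptic involutions, two of which are modular without being Atkin--Lehner involutions.
\end{exm}

\begin{thebibliography}{99}

\bibitem{CN} J.~H. Conway and S.~P. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem{Cremona} J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

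\bibitem{DLM} V.~Dose, G.~Lido, and P.~Mercuri, \emph{Automorphisms of Cartan modular curves of prime and composite level}, Algebra Number Theory \textbf{16} (2022), 1423--1461.

\bibitem{DLM2} V.~Dose, G.~Lido, and P.~Mercuri, \emph{Automorphisms of general modular curves}, arXiv:2610.08998.

\bibitem{Elkies} N.~D. Elkies, \emph{The automorphism group of the modular curve $X_0(63)$}, Compositio Math. \textbf{74} (1990), 203--208.

\bibitem{GR} J.~Gonz\'alez and V.~Rotger, \emph{Non-elliptic Shimura curves of genus one}, J. Math. Soc. Japan \textbf{58} (2006), 927--948.

\bibitem{Harrison} M.~Harrison, \emph{A new automorphism of $X_0(108)$}, arXiv:1108.5595.

\bibitem{KM} M.~A. Kenku and F.~Momose, \emph{Automorphism groups of the modular curves $X_0(N)$}, Compositio Math. \textbf{65} (1988), 51--80.

\bibitem{KR} A.~Kontogeorgis and V.~Rotger, \emph{On the non-existence of exceptional automorphisms on Shimura curves}, Bull. London Math. Soc. \textbf{40} (2008), 363--374.

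\bibitem{Kurihara} A.~Kurihara, \emph{On some examples of equations defining Shimura curves and the Mumford uniformization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1979), 277--300.

\bibitem{MPSS} P.~Mercuri, O.~Padurariu, F.~Saia, and C.~Stirpe, \emph{Point counts, automorphisms, and gonalities of Shimura curves}, arXiv:2507.15992.

\bibitem{Miyake} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem{Ogg77} A.~P. Ogg, \emph{\"Uber die Automorphismengruppe von $X_0(N)$}, Math. Ann. \textbf{228} (1977), 279--292.

\bibitem{Ogg83} A.~P. Ogg, \emph{Real points on Shimura curves}, Arithmetic and geometry, Vol.~I, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 277--307.

\bibitem{PS} O.~Padurariu and F.~Saia, \emph{Bielliptic Shimura curves $X_0^D(N)$ with nontrivial level}, arXiv:2401.08829.

\bibitem{Ribet77} K.~A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

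\bibitem{Ribet90} K.~A. Ribet, \emph{On modular representations of $\Gal(\Qbar/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem{Rotger} V.~Rotger, \emph{On the group of automorphisms of Shimura curves and applications}, Compositio Math. \textbf{132} (2002), 229--241.

\bibitem{Shimura} G.~Shimura, \emph{Construction of class fields and zeta functions of algebraic curves}, Ann. of Math. (2) \textbf{85} (1967), 58--159.

\end{thebibliography}

\end{document}
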